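\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ot{\otimes}
\def\k{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Nakayama automorphisms of PBW-deformations]{\bf Nakayama automorphisms of PBW-deformations from one-sided resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of He, Van Oystaeyen and Zhang for the Nakayama automorphism of a PBW-deformation of a Koszul Artin-Schelter Gorenstein algebra, and of their Calabi-Yau criterion. Filtering a complex of bimodules on one side only reduces the problem to the definition of an Artin-Schelter Gorenstein algebra. The graded case of the formula is not assumed, and comes out of the proof. The argument also applies to $N$-Koszul algebras of dimension 3. There we show, in characteristic zero, that every Calabi-Yau PBW-deformation of a Calabi-Yau algebra comes from a potential, with no augmentation or domain hypothesis.
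\end{abstract}

\maketitle

\section*{Introduction}

He, Van Oystaeyen and Zhang determined in \cite{HVZ} the Nakayama automorphism of a Poincar\'e-Birkhoff-Witt (PBW) deformation $U$ of a Koszul Artin-Schelter (AS) Gorenstein algebra $A$ of global dimension $d$. It is an affine substitution of the generators. The linear part comes from the Frobenius algebra $A^!$, and the constant part from the derivation $\delta$ of $A^!$ dual to $U$. They deduced that an augmented deformation of a Koszul Calabi-Yau algebra is Calabi-Yau exactly when $\delta(A^!_{d-1})=0$. For Noetherian $A$ this criterion is due to Wu and Zhu \cite{WZ}.

The proof in \cite{HVZ} starts from the graded case, that is, from the computation of the bimodule $\Ext^*_{A^e}(A,A\ot A)$ by Van den Bergh \cite{VdB} and by Berger and Marconnet \cite{BM}. It passes to $U$ by two spectral sequences and two lemmas of Van den Bergh on filtered bimodules. For the criterion it also uses the theorem that Ext-algebras over a Calabi-Yau algebra are graded symmetric \cite[Appendix]{Bo}. Shen and Lu \cite{SL} obtain the Nakayama automorphism, without the Koszul hypothesis, from that of the homogenization of $U$. They too start from a graded theorem \cite[Lemma 1.2]{RRZ}, and they descend to $U$ by a change of rings. A general duality theory for Calabi-Yau structures on differential graded categories and curved coalgebras is developed in \cite{HR}.

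Our purpose is to show that no theorem about the bimodule $A$ is needed. In a complex with terms $U\ot W\ot U$ we filter the left copy of $U$ and treat the right copy as a vector space of coefficients. The associated graded complex is then a sum of copies of a complex of \emph{one-sided} $A$-modules. When we start with the complex computing $\Ext^*_{U^e}(U,U\ot U)$, this one-sided complex computes $\Ext^*_A(\k,A)$. So the definition of an AS-Gorenstein algebra says that $\Ext^d_{U^e}(U,U\ot U)$ is free on one visible element $g$, on either side. The last differential reads $gx=\xi(x)g$ for each generator $x$, and displays the linear and the constant part of the Nakayama automorphism $\xi$ together.

Section 1 fixes the notation and lists the standard facts that we use. Section 2 contains the proof. The formula is Theorem \ref{formula}, and the Calabi-Yau criteria are Theorem \ref{criterion} and Corollary \ref{curved}. These are Proposition 2.2 and Theorems 2.5 and 2.7 of \cite{HVZ}, here over an arbitrary field and, as there, with no Noetherian hypothesis.

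Section 3, on which Section 2 does not depend, treats $N$-Koszul algebras of global dimension 3 in the same way. One more lemma removes the hypotheses ``$U$ is augmented or $A$ is a domain'' from the theorem on potentials \cite[Theorem 4.11]{HVZ}; see Theorem \ref{potential}.

\section{Preliminaries}

We work over a field $\k$. Let $V\neq0$ be a vector space with basis $x_1,\dots,x_n$ and dual basis $x_1^*,\dots,x_n^*$. For $c\in T^{\ge1}(V)$ and $\alpha\in V^*$, we denote by $[\alpha c]$ and $[c\alpha]$ the contractions of $\alpha$ with the first and with the last tensor factor of $c$.

Let $A=T(V)/(R)$ with $R\subseteq V^{\ot N}$ and $N\ge2$. Given linear maps $\alpha_i:R\to V^{\ot N-i}$, filter
$$U=T(V)/(r+\alpha_1(r)+\cdots+\alpha_N(r):r\in R)$$
by the spans $F_pU$ of the words of length at most $p$. We call $U$ a (PBW-)\emph{deformation} of $A$ if the natural map $A\to\gr U$ is bijective. It is \emph{augmented} if $\alpha_N=0$. In that case there is an algebra map $\epsilon:U\to\k$ with $\epsilon(V)=0$.

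An algebra $A$ of finite global dimension $d$ is \emph{AS-Gorenstein} if $\Ext^*_A(\k_A,A)$ is one-dimensional and concentrated in cohomological degree $d$. Our algebras will be $N$-Koszul, so the minimal resolution of $\k_A$ has finitely generated terms. The condition says that its dual is a resolution of ${}_A\k$. Dualizing again shows that the condition holds on the left as well.

An algebra $U$ is \emph{Calabi-Yau} of dimension $d$ \cite{Gin} if it has a finite resolution by finitely generated projective bimodules, and $\Ext^i_{U^e}(U,U\ot U)$ is zero for $i\ne d$ and is isomorphic to the bimodule $U$ for $i=d$. A connected graded Calabi-Yau algebra is AS-Gorenstein of the same dimension, as one sees by tensoring the dual of such a resolution with $\k$ on one side \cite{BT}. For an automorphism $\xi$ of $U$, the bimodule ${}_1U_\xi$ is $U$ with its right action twisted by $\xi$. It is isomorphic to $U$ if and only if $\xi$ is inner. If $\Ext^d_{U^e}(U,U\ot U)\cong{}_1U_\xi$, then $\xi$ is called a \emph{Nakayama automorphism} of $U$.

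In the rest of this section $N=2$. Put $A^!=T(V^*)/(R^\perp)$ and $C_m=(A^!_m)^*\subseteq V^{\ot m}$, so that $C_1=V$ and $C_2=R$. The algebra $A$ is \emph{Koszul} if the complexes $A\ot C_\bullet$ and $C_\bullet\ot A$, with differentials
$$a\ot c\mapsto\sum_i ax_i\ot[x_i^*c]\qquad\text{and}\qquad c\ot a\mapsto\sum_i[cx_i^*]\ot x_ia,$$
are resolutions of $\k$ \cite{Pr,PP}. The following fact, due to Smith \cite{Smi}, is needed to state the formula. We include a proof.

\begin{lem}\label{frob}
If $A$ is Koszul and AS-Gorenstein of global dimension $d$, then $\dim A^!_d=1$ and the products $A^!_m\times A^!_{d-m}\to A^!_d$ are perfect pairings.
\end{lem}

\begin{proof}
The Koszul resolutions are minimal, so $A^!_d\ne0=A^!_{d+1}$. The dual of $C_\bullet\ot A$ is $A\ot A^!$, with differential $a\ot\alpha\mapsto\sum_i ax_i\ot\alpha x_i^*$. Its coboundaries lie in $A_{\ge1}\ot A^!$. Hence $\{\alpha\in A^!_m:\alpha A^!_1=0\}$ embeds in $\Ext^m_A(\k_A,A)$. It follows that $\dim A_d^!=1$, and that $\alpha A^!_{d-m}\neq0$ for every nonzero $\alpha\in A^!_m$. Thus $A^!_m\to(A^!_{d-m})^*$ is injective for all $m$, and so bijective.
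\end{proof}

The \emph{Nakayama automorphism} $\phi$ of $A^!$ is defined by $\alpha\beta=\beta\phi(\alpha)$ for $\alpha\in A^!_m$ and $\beta\in A^!_{d-m}$. A graded algebra with top degree $d$ is \emph{graded symmetric of length $d$} if it satisfies the conclusion of Lemma \ref{frob} and $\alpha\beta=(-1)^{m(d-m)}\beta\alpha$ for all $\alpha$, $\beta$ of degrees $m$, $d-m$.

Write a deformation of $A$ as $U=T(V)/(r-\nu(r)-\theta(r):r\in R)$, with $\nu:R\to V$ and $\theta\in R^*=A^!_2$. The map $\nu^*:A^!_1\to A^!_2$ extends to a graded derivation $\delta$ of $A^!$ of degree 1, and $(A^!,\delta,\theta)$ is called the curved differential graded algebra \emph{dual} to $U$ \cite[Ch.~5, \S4]{PP}. Grade the algebra $A^!\ot U$ by its first factor, let $\delta$ act on that factor, and put $e=\sum_ix_i^*\ot x_i$. Writing $[\ ,\ ]$ for the graded commutator, we have
\begin{equation}\label{mc}
e^2=\delta e+\theta,\qquad \delta^2=-[\theta,-].
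\end{equation}
Indeed, the first identity, evaluated on $r\in R$, is a defining relation of $U$. Applying $\delta$ to it gives $e\theta-\theta e=\delta^2e+\delta\theta$. The coefficients of the $x_i$ give the second identity on the generators of $A^!$, which suffices since both sides are derivations. (The sign of $\theta$ in the second identity varies in the literature.)

Finally, if $A$ is Koszul and $U$ is augmented, then $\delta^2=0$ and there is an isomorphism of graded algebras
\begin{equation}\label{priddy}
E(U):=\Ext^*_U(\k,\k)\cong H^*(A^!,\delta);
\end{equation}
see \cite{Pr} or \cite[Ch.~5, Proposition 6.1]{PP}. We use this only for condition (ii) of Theorem \ref{criterion}.

\section{Deformations of Koszul algebras}

Let $U$ be a deformation of $A$. We consider complexes of bimodules
\begin{equation}\label{cx}
0\longrightarrow U\ot W_d\ot U\overset{D}\longrightarrow\cdots\overset{D}\longrightarrow U\ot W_0\ot U\longrightarrow0
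\end{equation}
in which the $W_m$ are finite dimensional and, for given integers $s_m\ge1$,
$$D(W_m)\subseteq\sum_{p+q=s_m}F_pU\ot W_{m-1}\ot F_qU.$$
Here $w\in W_m$ is identified with $1\ot w\ot1$. For Koszul algebras all the $s_m$ will be 1. Discarding the terms whose left factor has degree less than $s_m$ leaves maps $W_m\to A_{s_m}\ot W_{m-1}$. They define a complex $A\ot W_\bullet$ of left $A$-modules, which we call the \emph{left part} of \eqref{cx}. The \emph{right part} $W_\bullet\ot A$ is defined in the same way.

\begin{lem}\label{key}
Let $L$ be a complex \eqref{cx} whose left part is a resolution of $\k$. Then $W_0=\k w$ is one-dimensional, $H_m(L)=0$ for $m>0$, and the class of $w$ is a basis of $H_0(L)$ as a right $U$-module. The same holds with left and right interchanged.
\end{lem}

\begin{proof}
Give $W_m$ the degree $t_m=s_1+\cdots+s_m$. The left part is then a graded resolution of $\k$. Its component of degree 0 is $W_0$, so $W_0=\k w$ and all the other components are exact. The subcomplexes
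$$L^{(p)}=\bigoplus_m F_{p-t_m}U\ot W_m\ot U\qquad(p\ge0)$$
have union $L$. The quotient $L^{(p)}/L^{(p-1)}$ is the component of degree $p$ of the left part, tensored over $\k$ with $U$, so it is exact for $p>0$. Hence the inclusion of $L^{(0)}=1\ot w\ot U$ in $L$ is a quasi-isomorphism.
\end{proof}

The dual $L^\vee=\Hom_{U^e}(L,U\ot U)$, numbered backwards, is again of the form \eqref{cx}. Its terms are $U\ot W_m^*\ot U$. In dual bases, each term $a\ot w'\ot b$ of $D(w)$ contributes the term $b\ot w^*\ot a$ to $D^\vee(w'^*)$. Therefore the left part of $L^\vee$ is the $A$-dual of the right part of $L$, and the right part of $L^\vee$ is the $A$-dual of the left part of $L$.

\begin{prop}\label{dual}
Let $A$ be AS-Gorenstein of global dimension $d$. Let $K$ be a complex \eqref{cx} whose left and right parts are resolutions of $\k$, and whose last map is $U\ot V\ot U\to U\ot U$, $x\mapsto x\ot1-1\ot x$. Then $K$ is a resolution of $U$, and
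$$\Ext^i_{U^e}(U,U\ot U)=0\quad(i\ne d),\qquad\Ext^d_{U^e}(U,U\ot U)\cong{}_1U_\xi.$$
The automorphism $\xi$ is determined by $gu=\xi(u)g$ for $u\in U$, where $g$ is the cohomology class of a basis vector of $W_d^*$.
\end{prop}

\begin{proof}
Since $V$ generates $U$, we have $H_0(K)=U\ot_UU=U$. So $K$ is a resolution of $U$ by Lemma \ref{key}. The AS-Gorenstein condition says that both parts of $K^\vee$ are resolutions of $\k$. By Lemma \ref{key} again, the cohomology $H$ of $K^\vee$ is concentrated in degree $d$, and the maps $u\mapsto gu$ and $u\mapsto ug$ are bijections from $U$ to $H$. Thus $gu=\xi(u)g$ defines an algebra automorphism $\xi$, and $u\mapsto ug$ is a bimodule isomorphism ${}_1U_\xi\to H$.
\end{proof}

Now let $A$ be Koszul and AS-Gorenstein of global dimension $d$. We take the usual complex $K=U\ot C_\bullet\ot U$, in which
$$D(c)=\sum_ix_i\ot[x_i^*c]\ot1+(-1)^m\sum_i1\ot[cx_i^*]\ot x_i-1\ot\delta^*(c)\ot1\qquad(c\in C_m).$$
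For any bimodule $M$, the induced operator on $\Hom_{U^e}(K,M)=A^!\ot M$ is $[e,-]-\delta$. By \eqref{mc} its square is $[e^2-\delta e-\theta,-]=0$, so $D^2=0$. The two parts of $K$ are, up to sign, the two Koszul resolutions of $\k$. Hence Proposition \ref{dual} applies, and it remains to read off $\xi$.

\begin{thm}[{\cite[Proposition 2.2]{HVZ}}]\label{formula}
Let $U$ be a deformation of a Koszul AS-Gorenstein algebra $A$ of global dimension $d$, with dual $(A^!,\delta,\theta)$. Fix $0\ne\varpi\in A^!_d$. Define $w_1,\dots,w_n\in A^!_{d-1}$, scalars $\lambda_j$ and a matrix $P$ by
$$x_j^*w_j=\varpi,\quad x_i^*w_j=0\ \ (i\neq j),\quad\delta(w_j)=\lambda_j\varpi,\quad\phi(x_1^*,\dots,x_n^*)=(x_1^*,\dots,x_n^*)P.$$
Then $U$ has a finite resolution by finitely generated free bimodules, $\Ext^i_{U^e}(U,U\ot U)=0$ for $i\ne d$, and $\Ext^d_{U^e}(U,U\ot U)\cong{}_1U_\xi$, where
$$\xi(x_1,\dots,x_n)=(-1)^{d+1}(x_1,\dots,x_n)(P^{-1})^t+(\lambda_1,\dots,\lambda_n).$$
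\end{thm}

\begin{proof}
Write $P^{-1}=(l_{ij})$. Then $w_jx_i^*=\phi^{-1}(x_i^*)w_j=l_{ji}\varpi$. Let $g$ be the class of $\varpi$. The coboundary
$$D^\vee(w_j)=\sum_i1\ot x_i^*w_j\ot x_i+(-1)^d\sum_ix_i\ot w_jx_i^*\ot1-1\ot\delta(w_j)\ot1$$
gives the relation $gx_j=\big((-1)^{d+1}\sum_il_{ji}x_i+\lambda_j\big)g$.
\end{proof}

The case $U=A$ is Van den Bergh's formula \cite{VdB}. In general, $U$ is Calabi-Yau if and only if $\xi$ is inner. We test this by the following observation, valid for any $N$.

\begin{lem}\label{inner}
{\rm(i)} A graded inner automorphism of $A$ is the identity.

{\rm(ii)} Let $\xi$ be an inner automorphism of $U$ with $\xi(x_j)=x_j+\lambda_j$ and $\lambda_j\in\k$. If $U$ is augmented or $A$ is a domain, then all $\lambda_j$ are zero.
\end{lem}

\begin{proof}
(i) Suppose that $\zeta(x)u=ux$ for $x\in V$, with $u$ a unit. The constant term of $u$ is nonzero, so the components of degree 1 give $\zeta(x)=x$.

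(ii) If $U$ is augmented, then $\epsilon\xi=\epsilon$, so $\lambda_j=0$. If $A$ is a domain, then degrees add in $U$, so every unit is a scalar.
\end{proof}

Suppose that $A$ is Koszul and Calabi-Yau of dimension $d$. Theorem \ref{formula} for $U=A$ and Lemma \ref{inner}(i) give $P=(-1)^{d+1}I_n$. Hence $\phi$ acts on $A^!_m$ by $(-1)^{m(d+1)}=(-1)^{m(d-m)}$, that is, $A^!$ is graded symmetric. Moreover, for every deformation $U$ of $A$ the formula becomes
\begin{equation}\label{shift}
\xi(x_j)=x_j+\lambda_j\qquad(j=1,\dots,n).
\end{equation}

\begin{thm}[{\cite[Theorem 2.5]{HVZ}}]\label{criterion}
For an augmented deformation $U$ of a Koszul Calabi-Yau algebra $A$ of dimension $d$, the following conditions are equivalent:

{\rm(i)} $U$ is Calabi-Yau;

{\rm(ii)} $E(U)$ is graded symmetric of length $d$;

{\rm(iii)} $\delta(A^!_{d-1})=0$.
\end{thm}

\begin{proof}
Condition (iii) says that all $\lambda_j$ vanish. It is equivalent to (i) by \eqref{shift} and Lemma \ref{inner}(ii).

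If (ii) holds, then $H^d(A^!,\delta)\ne0$ by \eqref{priddy}. This gives (iii), since $\dim A^!_d=1$. Conversely, (iii) gives $\delta(\alpha)\beta=\pm\alpha\delta(\beta)$ whenever the degrees of $\alpha$ and $\beta$ add up to $d-1$. So the cocycles are the orthogonal complement of the coboundaries under the perfect, graded symmetric pairing of $A^!$. The pairing therefore induces a perfect, graded symmetric pairing on $H^*(A^!,\delta)$ with values in $H^d=A^!_d$. By \eqref{priddy}, this is (ii).
\end{proof}

\begin{cor}[{\cite[Theorem 2.7]{HVZ}}]\label{curved}
Let $A$ be Koszul and Calabi-Yau. Let $U$ and $U'$ be deformations of $A$ given by $(\nu,\theta)$ and $(\nu,0)$ respectively. If $U'$ is Calabi-Yau, so is $U$. The converse holds when $A$ is a domain.
\end{cor}

\begin{proof}
The scalars $\lambda_j$ in \eqref{shift} depend only on $\nu$. Under either hypothesis they vanish by Lemma \ref{inner}(ii), and then both algebras are Calabi-Yau.
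\end{proof}

\begin{rem}
The complex $K$ and the elements $w_j$ are those of \cite{HVZ}. The proof that $D^2=0$ is the standard one for twisting cochains \cite[Section 6]{Po}, \cite{Neg}. For graded algebras, it is a familiar device to reduce a bimodule complex to one side and to recognize a bimodule as free of rank one on each side; compare \cite{BM} and \cite[Lemma 1.2]{RRZ}. That reduction is $-\ot_A\k$, and a deformation need not have a module $\k$. The one-sided filtration of Lemma \ref{key} takes its place. The filtration in \cite{HVZ} involves both copies of $U$, so it leads to a problem about $A$-bimodules that still has to be solved and whose solution then has to be lifted.
\end{rem}

\section{Deformations in global dimension 3}

In this section $A=T(V)/(R)$ is $N$-Koszul and AS-Gorenstein of global dimension 3, and $U$ is a deformation of $A$. Put $Z=(V\ot R)\cap(R\ot V)$. The minimal resolution of ${}_A\k$ is
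\begin{equation}\label{three}
0\longrightarrow A\ot Z\longrightarrow A\ot R\longrightarrow A\ot V\longrightarrow A,
\end{equation}
where the maps move the first $1$, $N-1$ and $1$ tensor factors into $A$. Its mirror image resolves $\k_A$ \cite{Ber}. The dual of either complex is again a minimal resolution of $\k$. Hence $Z=\k z$, and the last map of each dual identifies $R^*$ with $V$. So in $T(V)$ we have
$$z=\sum_ix_ir_i=\sum_ir_iv_i$$
for bases $r_1,\dots,r_n$ of $R$ and $v_1,\dots,v_n$ of $V$.

Let $f_i=r_i+\alpha_1(r_i)+\cdots+\alpha_N(r_i)$. The element $h=\sum_i(x_if_i-f_iv_i)$ of $T(V)$ has degree at most $N$ and vanishes in $U$. Since $\gr U=A$, its component of degree $N$ lies in $R$, say
$$(1\ot\alpha_1-\alpha_1\ot1)(z)=\sum_i\lambda_ir_i.$$
Then $h-\sum_i\lambda_if_i$ has degree less than $N$ and vanishes in $U$, so it is zero. We obtain an identity in the free algebra:
\begin{equation}\label{syz}
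\sum_ix_if_i=\sum_if_i(v_i+\lambda_i).
\end{equation}

Let $\Delta:T(V)\to U\ot V\ot U$ be the derivation with $\Delta(x)=1\ot x\ot1$ for $x\in V$. Define $K$ as in \eqref{cx}, with $(W_3,W_2,W_1,W_0)=(Z,R,V,\k)$, by
\begin{gather*}
D(z)=\sum_i\big(x_i\ot r_i\ot1-1\ot r_i\ot(v_i+\lambda_i)\big),\\
D(r_i)=\Delta(f_i),\qquad D(x)=x\ot1-1\ot x.
\end{gather*}
This is modelled on the standard complex of an algebra with potential \cite{Gin,BT}. Since $f_i=0$ in $U$, applying $\Delta$ to \eqref{syz} gives $D^2(z)=0$. Likewise $D^2(r_i)=f_i\ot1-1\ot f_i=0$. With $(s_3,s_2,s_1)=(1,N-1,1)$, the parts of $K$ are \eqref{three} and, up to sign, its mirror image. So Proposition \ref{dual} applies, and the coboundary $D^\vee(r_i^*)$ gives $gx_i=(v_i+\lambda_i)g$. This proves the next statement, which is \cite[Lemma 4.7 and Proposition 4.8]{HVZ} for our choice of basis of $R$.

\begin{prop}\label{formula3}
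The complex $K$ resolves $U$. We have $\Ext^i_{U^e}(U,U\ot U)=0$ for $i\ne3$, and $\Ext^3_{U^e}(U,U\ot U)\cong{}_1U_\xi$ with $\xi(x_j)=v_j+\lambda_j$ for all $j$. \qed
\end{prop}

In dimension 3 and characteristic zero, Lemma \ref{inner}(ii) holds for every deformation.

\begin{lem}\label{inner3}
Assume that $\operatorname{char}\k=0$. If $\xi$ is an inner automorphism of $U$ with $\xi(x_j)=x_j+\lambda_j$ and $\lambda_j\in\k$, then all $\lambda_j$ are zero.
\end{lem}

\begin{proof}
Suppose not. The map $\xi-\mathrm{id}$ lowers the filtration and induces a derivation $\eta$ of $A$ of degree $-1$, with $\eta(x_j)=\lambda_j$. Choose $x\in V$ with $\eta(x)=1$, and let $B=\ker\eta$, a connected graded subalgebra of $A$. By the classical slice argument, the powers of $x$ form a basis of the right $B$-module $A$. Indeed, they are independent because $\eta^m(\sum_{i\le m}x^ib_i)=m!\,b_m$ for $b_i\in B$. They span because $\eta^{m+1}(a)=0$ implies $\eta^m(a-x^m\eta^m(a)/m!)=0$.

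It follows that $x$ acts injectively on $M=A\ot_B\k$. Using the freeness of $A$ over $B$ and then the mirror image of \eqref{three}, we get
$$\Tor_3^B(\k,\k)\cong\Tor_3^A(\k,M)\cong\{y\in M:v_1y=\cdots=v_ny=0\}=0.$$
So $B$ has graded global dimension at most 2.

Write $\xi(a)=uau^{-1}$, and let $s,t\in A$ be the leading terms of $u$ and $u^{-1}$. They lie in $B$, because $\xi$ fixes $u$ and $u^{-1}$. The equations $ux_j-x_ju=\lambda_ju$ show that $s$ is central in $A$ and that $u$ is not a scalar. Hence $u^{-1}u=1$ forces $ts=0$. The left ideal $J=\{b\in B:bs=0\}$ is thus nonzero. It is a second syzygy of the graded module $B/Bs$, so it is a free $B$-module. But $sJ=0$ and $s\ne0$, a contradiction.
\end{proof}

An element $w\in T^{\ge1}(V)$ is a \emph{potential} if $[\alpha w]=[w\alpha]$ for all $\alpha\in V^*$. The algebra \emph{defined by} $w$ is $T(V)/([\alpha w]:\alpha\in V^*)$.

\begin{thm}\label{potential}
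Assume that $\operatorname{char}\k=0$. Let $U$ be any deformation of an $N$-Koszul Calabi-Yau algebra $A$ of dimension 3. Then $U$ is Calabi-Yau if and only if $w=\sum_ix_if_i$ is a potential. In that case $U$ is defined by $w$.
\end{thm}

\begin{proof}
Proposition \ref{formula3} for $U=A$ and Lemma \ref{inner}(i) give $v_i=x_i$. By Proposition \ref{formula3} and Lemma \ref{inner3}, $U$ is Calabi-Yau if and only if all $\lambda_i$ vanish. The $f_i$ are linearly independent, so by \eqref{syz} this means that $w=\sum_if_ix_i$, or equivalently that $[wx_i^*]=f_i$ for all $i$. Since $[x_i^*w]=f_i$, both assertions follow.
\end{proof}

\begin{rem}
The ``if'' part is due to Berger and Taillefer \cite[Theorem 3.6]{BT}, who also characterized the deformations that come from potentials; see \cite{Kar} for higher dimensions. The ``only if'' part is \cite[Theorem 4.11]{HVZ} when $U$ is augmented or $A$ is a domain. In those two cases Lemma \ref{inner}(ii) replaces Lemma \ref{inner3}, and the proof works in any characteristic.
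\end{rem}

\end{document}
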